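\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\df}{\operatorname{def}}
\title{Odd cycle lengths in four-chromatic graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, Sudakov and Verstra\"ete asked whether every graph of chromatic
number at least four has a cycle of length $2^j+1$ for some $j$. We prove
that the answer is yes for all graphs of sufficiently large girth. More
generally, for every $k\ge4$ and every $g\ge g_0$, a graph of chromatic
number at least $k$ and girth at least $g$ has cycles of all odd lengths in
$[L,k^{g/250}L]$ for some $L$. Intervals of odd lengths with a large ratio
were first found by Liu and Montgomery, in their solution of the odd cycle
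problem of Erd\H{o}s and Hajnal, and were previously known only when the
chromatic number is large. Our condition $k\ge4$ is best possible, and so is
the ratio, apart from the constant in the exponent. It follows that the
smallest possible sum of the reciprocals of the odd cycle lengths in such a
graph has order $g\log k$.
\end{abstract}

\section{Introduction}

Let $C(G)$ be the set of cycle lengths of a finite graph $G$. A graph has an
odd cycle as soon as its chromatic number is three, but at that point nothing
can be said about which odd integers lie in $C(G)$. The aim of this paper is
to show that, in graphs of large girth, one more colour already forces $C(G)$
to meet every sequence of odd integers of at most exponential growth.

For even cycles, the natural hypothesis concerns the degrees. Gy\'arf\'as,
Koml\'os and Szemer\'edi~\cite{GKS} proved that
$\sum_{\ell\in C(G)}1/\ell=\Omega(\log d)$ when $G$ has average degree $d$.
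Sudakov and Verstra\"ete~\cite{SV} showed that an $n$-vertex graph in which
no cycle length is a power of two has average degree $e^{O(\log^*n)}$, and
Liu and Montgomery~\cite{LM} replaced this bound by a constant. A conjecture
of Erd\H{o}s and Gy\'arf\'as says that minimum degree three is enough to force
such a cycle. It is open, but Ma~\cite{Ma} recently proved it for graphs of
large girth.

For odd cycles, the chromatic number takes the place of the degree. Erd\H{o}s
and Hajnal asked whether the sum of the reciprocals of the odd cycle lengths
tends to infinity with the chromatic number $k$. Liu and Montgomery~\cite{LM}
proved this by finding all odd lengths in an interval $[L,k^{1-o(1)}L]$. Liu,
Yu and Zeng~\cite{LYZ} improved the ratio to $\Omega(k)$, and characterized
the sequences which meet $C(G)$ whenever $k$ is large enough. These results
all require $k$ to exceed a large constant.

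\subsection{Odd cycles in graphs of large girth}

Sudakov and Verstra\"ete~\cite{SV} proved that a graph of large chromatic
number $k$ and girth $g$ has $\Omega(k^{\lfloor(g-1)/2\rfloor})$ consecutive
cycle lengths. Such a run may be very short compared with its first term, so
it need not meet a given sparse sequence. Our main theorem controls the ratio
of the last term to the first, and it applies from $k=4$ onwards.

\begin{theorem}\label{main}
There is a constant $g_0$ such that the following holds for all $k\ge4$ and
$g\ge g_0$. If $G$ has chromatic number at least $k$ and girth at least $g$,
then for some integer $L\ge3$ the set $C(G)$ contains every odd integer in
$[L,k^{g/250}L]$.
\end{theorem}

A long odd cycle shows that the theorem is false for $k=3$. The random graphs
of Erd\H{o}s~\cite{E} have chromatic number at least $k$, girth at least $g$
and $k^{O(g)}$ vertices, so only the constant $1/250$ in the ratio can be
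improved. The same graphs give the upper bound in the next statement.

\begin{corollary}\label{sum}
For $k\ge4$ and $g\ge g_0$, the infimum of
$\sum_{\ell\in C(G),\ \ell\ \mathrm{odd}}1/\ell$ over all graphs $G$ of
chromatic number at least $k$ and girth at least $g$ is $\Theta(g\log k)$.
\end{corollary}

\subsection{Prescribed odd lengths}

As an odd counterpart of the Erd\H{o}s--Gy\'arf\'as conjecture, Sudakov and
Verstra\"ete~\cite[Section 5]{SV} asked whether chromatic number four forces a
cycle of length $2^j+1$ for some $j$. We answer this for graphs of large
girth. For graphs with short cycles the question remains open.

\begin{corollary}\label{sequence}
Let $\sigma$ be an infinite increasing sequence of positive odd integers with
$\sigma(i)\le C\sigma(i-1)$ for all $i\ge2$. If $G$ has girth at least
$\max\{g_0,\sigma(1),250\log_4C\}$ and no cycle with length in $\sigma$, then
$G$ is $3$-colourable. In particular, every graph of chromatic number at least
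four and sufficiently large girth has a cycle of length $2^j+1$ for some $j$.
\end{corollary}

The corollary applies equally to the odd squares, the odd primes and the
powers of three.

The method of Liu and Montgomery~\cite{LM} is to find bipartite subgraphs in
which any two vertices are joined by paths of many lengths. If the desired odd
cycles are missing, then the union of these subgraphs is bipartite and the
remaining edges form a sparse graph. The product of the two colourings bounds
the chromatic number. We follow this plan for $k\ge7$, but it loses a factor
of two and cannot reach $k=4$. For that case we show in Section~3 that the
bipartite pieces can be merged and trimmed until they are far apart, and that
the rest of the graph splits into an independent set and a forest of stars.
This independent set then meets every odd cycle. The splitting argument
requires paths of many lengths in certain subdivided graphs, where almost all
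vertices may have degree two. We find these paths in Section~2.

Logarithms are natural unless a base is shown, and all implicit constants are
absolute. We always assume that $g_0$ is sufficiently large.

\section{Paths of many lengths in subdivided graphs}

For a set $X$ of vertices, let $\partial X$ be the set of vertices outside $X$
with a neighbour in $X$. The $2$-core of a graph is what remains after
repeatedly deleting vertices of degree at most one.

A graph is \emph{$K$-wide} if, for some integer $L\ge3$, it has cycles of all
odd lengths in $[L,KL]$. A \emph{$K$-gadget} is a connected bipartite graph
$Q$ with at least two vertices, together with an integer $\ell(Q)\ge100$, such
that any two distinct vertices of $Q$ are joined by a path of length at most
$\ell(Q)$, and by paths of all lengths in $[\ell(Q),K\ell(Q)]$ of the parity
allowed by the bipartition.

\begin{theorem}\label{gadget}
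Let $d\ge3$, $g\ge g_0$ and $K=d^{g/100}$. Let $Z$ be a graph of girth at
least $g$, obtained from a graph $H_0$ of minimum degree at least $d$ by
subdividing each edge at most twice. Suppose that every vertex of $H_0$ is
incident with an edge which is not subdivided. Then $Z$ is $K$-wide or
contains a $K$-gadget.
\end{theorem}

We call the edges which are not subdivided \emph{unit edges}. Until
Section~\ref{ring} we work in $H_0$, which has girth at least $g/3$.

\subsection{An expanding subgraph}

We first pass to a sublinear expander, in the spirit of Koml\'os and
Szemer\'edi~\cite{KS}. The choice of this subgraph and the next two lemmas are
adapted from Ma~\cite{Ma}. The grouping of small sets by their neighbours in
$W$ goes back to~\cite{LM}.

A vertex of an induced subgraph of $H_0$ is \emph{deficient} if, in that
subgraph, it has degree less than $d$ or lies on no unit edge. Let $\df(T)$ be
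the number of deficient vertices of $H_0[T]$, and put
\[
 f(x)=\frac1{100\log(ex)},\qquad \psi(x)=\frac{x}{10^4\log^2(ex)}.
\]
Since $\df(V(H_0))=0$, there is a smallest nonempty set $V$ with
$\df(V)\le f(|V|)|V|$. Let $H=H_0[V]$, $n=|V|$ and $t=\log n$. Then
\begin{equation}\label{minimal}
 \df(T)>f(|T|)|T|\qquad\text{whenever }0<|T|<n.
\end{equation}
Alon, Hoory and Linial~\cite{AHL} proved that a graph of average degree at
least $D\ge2$ and girth at least $h$ has at least
$(D-1)^{\lfloor(h-1)/2\rfloor}$ vertices. As $H$ has average degree at least
$0.99d$ and $0.99d-1\ge d^{0.6}$, we obtain
\begin{equation}\label{order}
 n\ge d^{g/11}.
\end{equation}
In particular, $t$ is as large as we wish.

\begin{lemma}\label{expand}
In $H$, every set $X$ of at most $n/2$ vertices satisfies
$|\partial X|\ge|X|/t^3$.
\end{lemma}

\begin{proof}
Let $x=|X|>0$ and $z=|\partial X|$. We may assume $z<x/2$, so that
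$x+z\le3n/4$. A vertex outside $\partial X$ lies in just one of
$X\cup\partial X$ and $V\setminus X$, and keeps all its neighbours there. By
(\ref{minimal}),
\[
 nf(n)+2z\ \ge\ \df(X\cup\partial X)+\df(V\setminus X)\ >\
 xf(3n/4)+(n-x)f(n).
\]
Thus $2z>x(f(3n/4)-f(n))=\Omega(x/t^2)$.
\end{proof}

The next lemma gives much better expansion for small sets, even after some
vertices have been removed.

\begin{lemma}\label{prune}
If $W\subset V$ and $|W|\le t^{200}$, then $H-W$ has an induced subgraph $Y$
such that
\begin{itemize}
\item[(i)] in $Y$, every nonempty set $X$ of at most $t^{300}$ vertices
satisfies $|\partial X|\ge\psi(|X|)$;
\item[(ii)] the $2$-core of $Y$ has a unit edge whose ends both have degree at
least three in the $2$-core.
\end{itemize}
\end{lemma}

\begin{proof}
Starting from $H-W$, repeatedly delete a set $X_i$ which violates (i) in the
current graph, and let $D_i$ be its neighbourhood at that moment. Thus
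$|D_i|<\psi(|X_i|)$. Let $Y$ be the final graph, so that (i) holds.

Call a vertex outside $W$ \emph{bad} if it is deficient in $H$, has two
neighbours in $W$, or lies in some $D_i$. Since $H$ has no $4$-cycle, at most
$|W|^2$ vertices have two neighbours in $W$. Hence there are at most
$n/t+\sum_i|D_i|$ bad vertices. Let $b_i$ be the number of bad vertices in
$X_i$, and let $\Lambda_i$ be the set of neighbours in $W$ of the other
vertices of $X_i$. Then $|\Lambda_i|\le|X_i|$, and a vertex of $X_i$ which is
not bad has all its neighbours in $X_i\cup D_i\cup\Lambda_i$. So for any set
$J$ of indices, the set $T_J=\bigcup_{i\in J}(X_i\cup D_i\cup\Lambda_i)$
satisfies
\begin{equation}\label{union}
 \df(T_J)\le\sum_{i\in J}(b_i+|D_i|)+\Big|\bigcup_{i\in J}\Lambda_i\Big|.
\end{equation}

Call $X_i$ \emph{clean} if $b_i\le2|D_i|+|X_i|/\sqrt t$. We claim that the
clean sets have total size $n^{o(1)}$. First consider clean sets of size
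$x<\sqrt t$; for these $b_i\le2|D_i|$. Suppose that $m=\lceil x/\psi(x)\rceil$
of them have the same set $\Lambda_i$, and let $J$ consist of their indices.
Then $mx\le|T_J|\le3mx\le6\cdot10^4x^3<n$, and (\ref{union}) gives
\[
 \df(T_J)\le3m\psi(x)+x\le4m\psi(x)\le\frac{mx}{1300\log(ex)}
 \le f(|T_J|)|T_J|.
\]
This contradicts (\ref{minimal}). There are at most
$\sqrt t\,(|W|+1)^{\sqrt t}=n^{o(1)}$ choices for $x$ and $\Lambda_i$, so
these clean sets have total size $n^{o(1)}$. Next suppose that the clean sets
of size at least $\sqrt t$ have total size at least $t^{300}$. Choose some of
them with total size $u\in[t^{300},2t^{300}]$. Then $u\le|T_J|\le5t^{300}$,
and (\ref{union}) gives $\df(T_J)=O(u/\log^2t)$. Since
$f(|T_J|)=\Omega(1/\log t)$, this again contradicts (\ref{minimal}), and the
claim follows.

Write $\sum'$ for a sum over the sets which are not clean. Counting bad
vertices gives
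\[
 \sum\nolimits'\big(2|D_i|+|X_i|/\sqrt t\big)\le\frac nt+\sum_i|D_i|
 \le\frac{2n}t+\sum\nolimits'|D_i|.
\]
Therefore $Y$ has $n-o(n)$ vertices, and only $o(n)$ vertices are bad.

Let $A$ be the set of vertices of $Y$ with a neighbour in $W$. By the girth
condition, two vertices of $A$ at distance at most $2000$ in $Y$ give a path
of length at most $2002$ between distinct vertices of $W$, and each pair in
$W$ is joined by at most one such path. So all but $|W|^2$ vertices of $A$ are
at distance more than $2000$ in $Y$ from the rest of $A$. The balls of radius
$1000$ around these vertices are disjoint. By (i) every component of $Y$ has
more than $t^{300}$ vertices, so each ball has at least $1000$ vertices. Hence
$|A|\le n/1000+|W|^2$. Every deficient vertex of $Y$ is bad or lies in $A$, so
$Y$ has at most $n/500$ deficient vertices.

Deleting a vertex of degree at most one lowers $\sum_v\max\{3-\deg v,0\}$ by
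at least one, and creates at most one new deficient vertex. So we reach the
$2$-core of $Y$ after at most $3n/500$ deletions. The $2$-core then has at
most $n/100$ deficient vertices and at least $n/2$ others. Each of the latter
has degree at least three and lies on a unit edge. At most $n/50$ edges meet
vertices of degree two, and (ii) follows.
\end{proof}

\subsection{Unit edges with four legs}

Let $s=\lceil t^6\rceil$. A \emph{cross} is a tree consisting of a unit edge
$uv$ and four paths, two starting at $u$ and two at $v$, which we call its
\emph{legs}. To construct the legs we use the observation, from~\cite{LM},
that a shortest path has few vertices close to its source.

\begin{lemma}\label{legs}
Let $\mathcal A$ be a family of $\lceil t^{50}\rceil$ disjoint subsets of $V$,
all of the same size $h$, where $1\le h\le t^{66}$. Then $H$ contains $3s^5$
disjoint crosses with legs of length $O(t^4)$, such that the legs end in
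$12s^5$ different members of $\mathcal A$, and no other vertex of a cross lies
in a member of $\mathcal A$.
\end{lemma}

\begin{proof}
We construct the crosses one at a time. Let $W$ consist of the vertices of the
earlier crosses and of all members of $\mathcal A$, and take $Y$ and a unit
edge $uv$ from Lemma~\ref{prune}. In the $2$-core of $Y$, choose neighbours
$y_1,y_2$ of $u$ and $y_3,y_4$ of $v$, other than $u$ and $v$.

Let $r$ be a large absolute constant, with $g_0$ much larger than $r$. Let
$S_j(i)$ be the ball of radius $i$ around $y_j$ in $Y-\{u,v\}$. A
non-backtracking walk in the $2$-core can always be continued. Together with
the girth condition and Lemma~\ref{prune}(i), this gives
\[
 |S_j(i+1)|\ge|S_j(i)|+\max\{1,\psi(|S_j(i)|)-2\}
\]
whenever $i<r$ and $|S_j(i)|\le t^{300}$. Since $\psi(x)-2\ge x^{0.9}$ for
large $x$, each of the sets $S_j=S_j(r)$ has at least $r^4$ vertices. These
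four sets are disjoint, again by the girth condition.

We now choose the four legs in turn. Let $S$ be the union of the sets $S_j$
for which there is not yet a leg through $y_j$. Let $B$ consist of $u$, $v$,
the earlier crosses, the legs already chosen, and the members of $\mathcal A$
already reached. Let $A$ be the union of the other members of $\mathcal A$.
Take a shortest path $P$ from $S$ to $A$ in $H-B$. If it starts in $S_j$,
extend it backwards through $S_j$ to $y_j$ by at most $r$ edges, and then to
$u$ or $v$. This is the next leg, and it avoids the sets $S_{j'}$ which are
still needed. It remains to show that $P$ exists and has length $O(t^4)$.

Let $X_i$ be the ball of radius $i$ around $S$ in $Y-B$. Suppose that $P'$ is
the shortest path chosen for an earlier leg of this cross. At that time $S$
was larger and $B$ was smaller, so only the first $i+2$ vertices of $P'$ can
have a neighbour in $X_i$. Hence $X_i$ has at most $4(r+i)$ neighbours in
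$V(Y)\cap B$, and
\[
 |X_{i+1}|\ge|X_i|+\psi(|X_i|)-4(r+i)\qquad\text{if }|X_i|\le t^{300}.
\]
As $r$ is large, induction gives $|X_i|\ge(r+i)^4$ and
$|X_{i+1}|\ge|X_i|+\psi(|X_i|)/2$ in this range. So $|X_i|>t^{300}$ for some
$i=O(\log^3t)$.

Both this ball and $A$ have at least $t^{49}h$ vertices, whereas
$|B|\le t^{36}h$. By Lemma~\ref{expand}, the balls around them in $H-B$ grow
by a factor of at least $1+1/(2t^3)$ at each step, until they have more than
$n/2$ vertices. They therefore meet after $O(t^4)$ steps.
\end{proof}

\subsection{Proof of Theorem~\ref{gadget}}\label{ring}

We use the following theorem of Plotkin, Rao and Smith~\cite{PRS}. For all
positive integers $p$ and $m$, an $n$-vertex graph either contains $m$
disjoint trees of radius $O(p\log n)$ with an edge between every two of them,
or has a set of $O(n/p+pm^2\log n)$ vertices whose removal leaves no component
with more than $2n/3$ vertices. Apply this to $H$ with $p=\lceil t^4\rceil$
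and $m=\lceil n^{1/3}\rceil$. In the second case, some union of components has
between $n/4$ and $n/2$ vertices and only $O(n/t^4)$ neighbours, contrary to
Lemma~\ref{expand}. So $H$ contains $m$ disjoint, pairwise adjacent trees of
radius $O(t^5)$.

Set aside $\lceil t^{60}\rceil$ of these trees. Each of the others has a
subtree with at most $t^{66}$ vertices which is adjacent to every tree set
aside. Let $\mathcal A$ consist of $\lceil t^{50}\rceil$ such subtrees of
equal size, and apply Lemma~\ref{legs}. Discard the $O(t^{50})$ trees which
contain a member of $\mathcal A$ or meet a cross. To each leg assign its own
surviving tree from those set aside.

For a cross with unit edge $uv$, split the legs into two pairs, each with one
leg from $u$ and one from $v$. For each pair, take the two legs without $u$
and $v$, the two members of $\mathcal A$ in which they end, and their two
assigned trees. This gives disjoint connected sets $U_1,U_2$ of diameter
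$O(t^5)$, each adjacent to both $u$ and $v$. We call $U_1\cup\{u,v\}\cup U_2$
an \emph{adjuster}. Its \emph{entrance} is one of the assigned trees in $U_1$,
and its \emph{exit} is one of those in $U_2$.

Let $N=\lfloor n^{1/8}\rfloor$. Form $6N$ \emph{loops}, each consisting
initially of two unused trees, its entrance and its exit. Arrange the
adjusters and loops cyclically in three consecutive \emph{sections}, each with
$s^5$ adjusters and $2N$ loops. Join each exit to the next entrance by an
edge. The ends of these joining edges give each adjuster and each loop two
\emph{terminals}. From now on we regard paths of $H$ as paths of $Z$, which
multiplies their lengths by at most three.

In an adjuster, take shortest paths through $U_1$ from the first terminal to
$u$ and to $v$, of lengths $\alpha$ and $\alpha'$. Take shortest paths through
$U_2$ from $u$ and from $v$ to the second terminal, of lengths $\beta$ and
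$\beta'$. All four numbers are at most $s$. Since $uv$ is a unit edge, the
terminals are joined by four paths, of lengths
\[
 \alpha+\beta,\qquad\alpha'+\beta',\qquad\alpha+1+\beta',\qquad
 \alpha'+1+\beta.
\]
In each section we can form at least $(s^5-s^4)/2\ge s^4$ disjoint pairs of
adjusters with the same quadruple $(\alpha,\alpha',\beta,\beta')$. In such a
pair, declare the first path of one adjuster and the second path of the other
to be \emph{standard}. Replacing them by the third and fourth paths increases
the total length by exactly two. In an unpaired adjuster the first path is
standard.

The standard path of a loop joins its terminals through its two trees, and has
length at most $s$. We obtain longer paths by inserting unused trees one at a
time. Each insertion changes the length by at most $s$, and a path through $j$
new trees has length at least $j$. So for any $i\le N$ we can use at most
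$(i+1)s$ trees to obtain a second path which is longer than the standard one
by an amount in $[is,(i+1)s]$. Do this for two loops in each section, for each
$i=1,\dots,N$. Altogether this needs $O(N^2s)=o(m)$ trees. One of the two
loops, or the two together, provides an even increase $e_i\in[is,2(i+1)s]$.
Since $e_i\le2s^4+\sum_{j<i}e_j$ for all $i$, induction on $i$ shows that
\begin{equation}\label{section}
\begin{gathered}
\text{the standard route through a section can be lengthened}\\
\text{by any even amount up to }N^2s/2.
\end{gathered}
\end{equation}

The union of the chosen paths of an adjuster or a loop will be called a
\emph{bead}. A bead has at most $2Ns$ vertices. Let $Q\subset Z$ be the union
of the beads and the joining edges. It is $2$-connected, being a union of
cycles through a common edge. The cycle formed by all the standard paths has
length at most $15Ns$. Put $\ell=20Ns$. By (\ref{order}), we have
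$N^2s/2\ge n^{1/9}\ell\ge K\ell$.

Suppose that $Q$ is not bipartite. Every edge of a $2$-connected non-bipartite
graph lies on an odd cycle, so some odd cycle passes through all the beads.
Hence the standard cycle is odd, or can be made odd by changing its path in
one bead. We obtain an odd cycle of length at most $\ell$ which is standard
throughout some section. By (\ref{section}), $Z$ is $K$-wide.

Now suppose that $Q$ is bipartite, and let $x,y$ be distinct vertices of $Q$.
Some section contains neither of them. By $2$-connectivity there is an
$xy$-path through a joining edge inside this section, and it must traverse the
whole section. In every bead which it traverses and which contains neither $x$
nor $y$, replace it by the standard path. The resulting path has length at
most $15Ns+4Ns\le\ell$. By (\ref{section}), $Q$ is a $K$-gadget with
$\ell(Q)=\ell$. \qed

\section{Colouring graphs with few odd cycle lengths}

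Throughout this section, $K\ge2$, and $G$ is a graph of girth at least $g_0$
which is not $K$-wide. A \emph{gadget} means a $20K$-gadget contained in $G$.
The following lemma explains the hypothesis of Theorem~\ref{gadget}.

\begin{lemma}\label{stars}
Let $R$ be a triangle-free graph. Then either $R$ has an independent set $I$
such that $R-I$ is a forest of stars, or $R$ has a nonempty subgraph of
minimum degree at least two in which every vertex has a neighbour of degree at
least three.
\end{lemma}

\begin{proof}
Let $Z$ be a minimal induced subgraph with no such set $I$. Suppose that $v$
has degree at most one in $Z$, and take a suitable set $I$ for $Z-v$. If $v$
has no neighbour in $I$, add it to $I$. Otherwise $v$ is isolated in $Z-I$.
Either way we have a contradiction, so $Z$ has minimum degree at least two.

Suppose that all neighbours of some vertex $v$ have degree two. Delete $v$ and
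its neighbours, and take a suitable set $I$ for what remains. Add a neighbour
$u$ of $v$ to $I$ precisely when the other neighbour of $u$ is not in $I$. The
set stays independent, and the only new component of $Z-I$ is a star centred
at $v$. This is again a contradiction.
\end{proof}

If $R$ has girth at least seven, then the subgraph in the second case has the
form required in Theorem~\ref{gadget} with $d=3$, because no three consecutive
vertices in it have degree two.

\subsection{Elastic subgraphs}

A connected bipartite subgraph $Q$ of $G$ is \emph{elastic} if, for any two
distinct vertices $x,y$ of $Q$, there are integers $a,b$ with
\[
 b\ge2K(a+100)
\]
such that $Q$ has $xy$-paths of lengths $a,a+2,\dots,b$. The additive constant
will pay for short connecting paths. The next lemma is a version of the
chaining argument of Liu and Montgomery~\cite{LM}.

\begin{lemma}\label{chain}
Let $F$ be the union of all gadgets. Then every component of $F$ is elastic.
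In particular, $F$ is bipartite.
\end{lemma}

\begin{proof}
We first find the required paths in any connected union of gadgets. Given
distinct vertices $x,y$, take a shortest sequence $Q_1,\dots,Q_m$ of these
gadgets such that $x\in Q_1$, $y\in Q_m$ and consecutive terms intersect. Put
$Q_0=\{x\}$ and $Q_{m+1}=\{y\}$. Then terms which are not consecutive are
disjoint. Let $\lambda=\sum_{i=1}^m\ell(Q_i)$, so that $\lambda\ge100m$. Let
$J$ consist of either the odd or the even indices in $\{1,\dots,m\}$, chosen
so that $\sum_{i\in J}\ell(Q_i)\ge\lambda/2$.

For each other index $i$ in $\{1,\dots,m\}$, fix a shortest path in $Q_i$ from
$Q_{i-1}$ to $Q_{i+1}$. It has length at most $\ell(Q_i)$. To complete an
$xy$-path we must join two distinct vertices in each $Q_i$ with $i\in J$, and
these choices are independent. We obtain lengths $a,a+2,\dots,b$ with
$a\le\lambda+m$ and $b\ge10K\lambda-2m\ge2K(a+100)$.

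To prove bipartiteness, build a component of $F$ one gadget at a time, keeping
it connected. Suppose that the current union $U$ is bipartite but $U\cup Q$ is
not, and let $\ell=\ell(Q)$. Then there are $x,y\in V(U)\cap V(Q)$ such that
$xy$-paths in $U$ and in $Q$ have different parities. Choose them as close as
possible in $Q$. A shortest $xy$-path in $Q$ then has length at most $\ell$
and no interior vertex in $U$. Let $a,b$ be the numbers given by $U$ for
$x,y$. If $a\ge\ell$, we obtain cycles of all odd lengths in $[2a,2Ka]$. If
$a<\ell$, split an $xy$-path of length $a$ in $U$ at its vertices in $Q$. One
of the pieces has parity opposite to that of the paths in $Q$ between its
ends, and it gives cycles of all odd lengths in $[2\ell,20K\ell]$. In both
cases $G$ is $K$-wide, a contradiction.
\end{proof}

By Lemma~\ref{chain}, there is a family of vertex-disjoint elastic subgraphs
such that every gadget is contained in one of them. Fix such a family with as
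few members as possible, and call its members \emph{clusters}.

Let $G^*$ be the multigraph obtained by contracting each cluster and deleting
loops. We call its vertices \emph{nodes}. An edge of $G^*$ incident with a
cluster $Q$ has an end in $V(Q)$, its \emph{port} in $Q$. A path or cycle of
$G^*$ \emph{crosses} $Q$ if it uses two edges with different ports in $Q$.

A path of $G^*$ with $p$ edges lifts to a path of $G$ between any chosen
vertices $x,y$ in its end nodes. Suppose that this requires joining two
distinct vertices in each of $c$ clusters. Then we obtain $xy$-paths of
lengths $a,a+2,\dots,b$, where
\begin{equation}\label{lift}
 b\ge2K(a-p+100c).
\end{equation}
The same holds for the lifts of a cycle with $p$ edges which crosses $c\ge1$
clusters. Since $G$ is not $K$-wide, these lifts are even if $p\le100c$.

\begin{lemma}\label{merge}
The multigraph $G^*$ contains neither of the following:
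\begin{itemize}
\item[(a)] three internally disjoint paths of length at most four between two
clusters, with three different ports in each of these two clusters;
\item[(b)] a cycle which crosses at least ten clusters, with at most eight
edges between consecutive crossings.
\end{itemize}
\end{lemma}

\begin{proof}
Given such a configuration, let $U$ be the union of its edges and of all
clusters among its nodes. We show that $U$ is elastic. Replacing these
clusters by $U$ then contradicts the choice of the family.

The clusters are bipartite, and every cycle of the configuration has even
lifts, so $U$ is bipartite. Let $x,y$ be distinct vertices of $U$. We may
assume that they lie in different nodes $x^*,y^*$. By (\ref{lift}), it is
enough to join them with $p\le100(c-1)$.

In case (b), one of the two arcs between $x^*$ and $y^*$ crosses $j\ge4$
clusters, and it has at most $8(j+1)\le100(j-1)$ edges.

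In case (a), let $Q,Q'$ be the two clusters. There are at most twelve edges,
so it suffices to join two distinct vertices in each of $Q$ and $Q'$. If
$\{x^*,y^*\}=\{Q,Q'\}$, use one of the three paths whose ports differ from $x$
and $y$. Otherwise we may assume that $x^*$ is an interior node of one of the
paths, say $P$. Interchanging $Q$ and $Q'$ if necessary, we may assume that
the part of $P$ from $x^*$ to $Q'$ avoids $y^*$. Follow this part to $Q'$.
Return to $Q$ along another of the paths, chosen so that $y^*$ is not an
interior node of it and its port in $Q$ is not $y$. Then continue to $y$,
either inside $Q$ or along the path containing $y^*$.
\end{proof}

\subsection{Short paths between clusters}

Many clusters may lie close to one another. The next lemma shows that there is
always one which comes close to the others in only a bounded number of places.

\begin{lemma}\label{separate}
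There is an absolute constant $T$ with the following property. Every nonempty
family $\mathcal Q$ of clusters has a member $Q$ such that some set of at most
$T$ vertices meets every path of length at most four in $G$ from $Q$ to
another member of $\mathcal Q$.
\end{lemma}

\begin{proof}
Let $m_0=1$ and $m_j=4+6m_{j-1}$. We first show, by induction on $j\le4$, that
for any two clusters $Q,Q'$ there are at most $m_j$ vertices meeting every
path of length at most $j$ from $Q$ to $Q'$ in $G$. For $j=0$ there is no such
path. For $j\ge1$, take a maximal family of internally disjoint paths of
length at most $j$ from $Q$ to $Q'$ in $G^*$, with different ports in $Q$ and
in $Q'$. By Lemma~\ref{merge}(a) it has at most two members, so it involves at
most four such ports and six interior nodes. A path of length at most $j$ from
$Q$ to $Q'$ in $G$ becomes a walk in $G^*$, and this walk contains a path from
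$Q$ to $Q'$. By maximality, the original path contains one of the ports or
meets one of the interior nodes. Such a node is either a single vertex, or a
cluster which the path reaches from $Q$ within $j-1$ steps. The claim follows.

Put $T=1+50m_4$, and suppose that the lemma fails for $\mathcal Q$. A
\emph{link} is a path of length at most four in $G^*$ between two members of
$\mathcal Q$. Given $Q\in\mathcal Q$, a vertex $z\in V(Q)$ and at most $50$
nodes other than $Q$, there is a link from $Q$ which avoids these nodes and
whose port in $Q$ is not $z$. Indeed, otherwise the claim would provide the
required set of at most $T$ vertices.

Build a path in $G^*$ by starting at a member of $\mathcal Q$ and appending
links. Choose each new link so that it leaves the current cluster through a
port other than the one by which we arrived, and avoids the $50$ nodes
preceding this cluster on the path (or all of them, if there are fewer).
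Eventually a new link meets the path. Stopping at the first such node, we
obtain a cycle with more than $50$ edges. Every end of a link on this cycle is
crossed, except possibly the meeting node. So there are at least ten
crossings, and consecutive crossings are at most eight edges apart. This
contradicts Lemma~\ref{merge}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $K=k^{g/250}$ and $d=\max\{3,\lceil k/2\rceil-1\}$, and suppose that $G$
is not $K$-wide. Since $d\ge\sqrt k$, we have $20K\le d^{g/100}$. So every
subgraph of $G$ of the form described in Theorem~\ref{gadget} contains a
gadget.

Suppose first that $k\ge7$, and let $F$ be as in Lemma~\ref{chain}. The graph
$G-E(F)$ contains no gadget. It therefore has no subgraph of minimum degree at
least $d$, and is $d$-colourable. Since $F$ is bipartite, $G$ can be coloured
with $2d<k$ colours, a contradiction.

Now suppose that $4\le k\le6$, so that $d=3$. We show that $G$ is
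$3$-colourable. By repeated use of Lemma~\ref{separate}, we can order the
clusters as $Q_1,Q_2,\dots$ and find sets $M_i$ of at most $T$ vertices, such
that $M_i$ meets every path of length at most four from $Q_i$ to a later
cluster. Let $X_i$ be the set of vertices of $Q_i$ at distance more than four
from $M_i$ in $G$. Then
\begin{equation}\label{far}
 \text{no path of length at most four joins two different sets }X_i.
\end{equation}

Let $X=\bigcup_iX_i$ and $R=G-X$. We claim that $R$ contains no gadget. A
gadget in $R$ would lie in some $Q_i-X_i$, and hence within distance four of
$M_i$. The vertices within distance four of $M_i$ can be partitioned into at
most $T$ trees of radius at most four. Every gadget contains a cycle, so
contracting these trees leaves a cycle with at most $T$ edges, possibly a loop
or a pair of parallel edges. This lifts to a cycle of length at most $9T$ in
$G$, which is impossible since $g_0>9T$.

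By Lemma~\ref{stars} and the remark after it, $R$ has an independent set $I$
such that $R-I$ is a forest of stars. It remains to show that $G-I$ is
bipartite. Suppose that it contains an odd cycle $C$. A path in $R-I$ has at
most three vertices, so among any four consecutive vertices of $C$ there is
one in $X$. By (\ref{far}), all vertices of $C$ in $X$ belong to the same set
$X_i$. Splitting $C$ at its vertices in $Q_i$, we obtain paths of length at
most four, each with distinct ends in $Q_i$ and no interior vertex in $Q_i$.
As $C$ is odd and $Q_i$ is bipartite, one of these paths has parity opposite
to that of the paths in $Q_i$ between its ends. Since $Q_i$ is elastic, $G$
has cycles of all odd lengths in $[a+4,b]$, where $b\ge2K(a+100)$. Thus $G$ is
$K$-wide, a contradiction.

So $G-I$ is bipartite and $G$ is $3$-colourable, contrary to $k\ge4$. \qed

\medskip

\begin{proof}[Proof of Corollary~\ref{sum}]
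The reciprocals of the odd integers in $[L,KL]$ have sum at least
$\frac12\log K-1$, so Theorem~\ref{main} gives the lower bound. In a graph
with $k^{O(g)}$ vertices the sum is $O(g\log k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sequence}]
Suppose that $G$ is not $3$-colourable, and let $g$ be its girth. Take the
interval $[L,KL]$ from Theorem~\ref{main}, where $K=4^{g/250}\ge C$. Let
$\sigma(i)$ be the first term which is at least $L$. If $i=1$, then
$\sigma(1)\le g\le KL$. If $i\ge2$, then $\sigma(i)\le C\sigma(i-1)<KL$. In
both cases $\sigma(i)\in C(G)$.
\end{proof}

\section{Concluding Remarks}

$\bullet$ {\bf Short cycles.} Our constant $g_0$ is very large, and the proof
does not settle the question of Sudakov and Verstra\"ete for graphs of small
girth. A natural next step is to allow short even cycles. We conjecture that,
for every $K$, every graph of chromatic number at least four and sufficiently
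large odd girth is $K$-wide. Our proof uses the absence of short even cycles
both in Section~2 and in showing that $R$ contains no gadget.

\medskip

\noindent$\bullet$ {\bf Longer intervals.} Liu, Yu and Zeng~\cite{LYZ} showed
that, for each fixed $A$, sufficiently large chromatic number forces all odd
lengths in some interval $[L,L^A]$. Is there a constant $A>1$ for which this
holds in every four-chromatic graph of large girth?

\medskip

\noindent$\bullet$ {\bf Connectivity in place of colouring.} A minimal
four-chromatic graph is $2$-connected and non-bipartite, and has minimum
degree at least three. We do not know whether these three properties, together
with large girth, already force a cycle of length $2^j+1$.

\end{document}
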